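\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[margin=30truemm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\temp}{\mathrm{temp}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Cusp}{\mathrm{Cusp}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

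\title[A short proof of Atobe's theorem on socles]
{A short proof of Atobe's theorem on socles of parabolically induced representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Atobe determined the socle of the representation of a $p$-adic symplectic or split odd special orthogonal group
induced from a shifted Speh representation and a representation of Arthur type.
We give a shorter proof.
For non-zero shifts, one lemma on extremal terms of Jacquet modules replaces the calculus of highest derivatives,
and the criterion for being a subrepresentation becomes the equality of two integers.
The unitary induction is decomposed by taking derivatives of a non-unitary one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $F$ be a $p$-adic field.
The unitary dual of $\GL_n(F)$ is built from Speh representations by twisting and inducing.
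For $G_n = \SO_{2n+1}(F)$ (split) or $\Sp_{2n}(F)$, the same procedure leads to the family
\[
\Pi_s = u_\rho(a,b)|\cdot|^s \rtimes \pi, \qquad s \in \R,
\]
where
\begin{itemize}
\item
$u_\rho(a,b)$ is the Speh representation attached to a self-dual supercuspidal representation $\rho$
and to integers $a,b \geq 1$;
\item
$\pi \in \Irr(G_n)$ is of Arthur type.
\end{itemize}
To know how far the complementary series in this family extends, one has to know where $\Pi_s$ reduces.
\vskip 10pt

For supercuspidal $\pi$, this question was studied by Lapid--Tadi\'c \cite{LT}.
Atobe \cite{At2} answered it in general by computing the socle $\soc(\Pi_s)$;
he notes that the cases $s \in \{0,1/2\}$ seem to have been known to M{\oe}glin.
His method was extended to several Speh representations by Bo\v{s}njak--Stadler \cite{BS},
and both papers are used in current work on the unitary dual, for instance in \cite{Lo}.
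Our aim is a simpler proof of his theorem, which we state with a new form of the criterion in (2).

\begin{thm}[{\cite[Theorem 1.1]{At2}}]\label{main}
There is an algorithm for the Langlands data of the irreducible summands of $\soc(\Pi_s)$.
(See Section \ref{s.alg}.)
The structure of $\soc(\Pi_s)$ is as follows.
\begin{enumerate}
\item
It is irreducible when $s > (a-1)/2$, when $s < -(b-1)/2$, and when $2s \notin \Z$.
(See Proposition \ref{large}.)

\item
For the remaining values $s \neq 0$, put
\begin{equation}\label{vu}
(v, u_0) =
\begin{cases}
\left(u_\rho(2s,b)|\cdot|^{a/2},\ u_\rho(a-2s,b)\right) & \text{if } s>0, \\
\left(u_\rho(a,-2s)|\cdot|^{-b/2},\ u_\rho(a,b+2s)\right) & \text{if } s<0.
\end{cases}
\end{equation}
Then $\soc(\Pi_s)$ is the direct sum of the irreducible representations $\soc(v \rtimes \sigma)$,
where $\sigma$ runs over the irreducible summands of $u_0 \rtimes \pi$ such that $h_v(\sigma) = h_v(\pi)$.
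Here $h_v$ is an integer defined in Section \ref{s.large}, and the equality can be tested on Langlands data.
(See Propositions \ref{middle} and \ref{negative}.)

\item
The irreducible summands of $\Pi_0$ are given by explicit extended multi-segments.
(See Theorem \ref{zero}.)
\end{enumerate}
\end{thm}

We also recover the following consequence.
\begin{cor}[Corollary \ref{irred}]
Every irreducible subrepresentation of $\Pi_s$ has multiplicity one in $[\Pi_s]$.
The representation $\Pi_s$ is irreducible exactly when $\soc(\Pi_s)$ and $\soc(\Pi_{-s})$ are irreducible and isomorphic.
\end{cor}

The proof in \cite{At2} removes the entries of the Speh representation one at a time by highest derivatives.
This fails at the self-dual entry $\rho$, where one has to switch to $\Delta_\rho[0,-1]$- and $Z_\rho[0,1]$-derivatives.
The formulas of Atobe--M\'inguez \cite{AM} for these must then be extended by a long case analysis (\cite[Appendix A]{At2}).
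Our proof differs in three respects.
\begin{itemize}
\item
We remove the Speh representation all at once.
We attach a weight to each supercuspidal representation and look at the term of largest weight in the Jacquet modules.
This gives (1) and (2), for both signs of $s$ together, and the entry $\rho$ needs no special treatment.

\item
For $s<0$, the same lemma reduces the computation of Langlands data to general linear groups.
The case $s>0$ follows by Aubert duality.
Thus we use the formulas of \cite{AM} only as published, and nothing has to replace \cite[Appendix A]{At2}.

\item
In (3), we pass from separated extended multi-segments to arbitrary ones by four applications of the Leibniz rule
to a non-unitary induction.
This replaces the step of \cite{At2} which adapts the proof of \cite[Corollary 5.3]{At1}.
\end{itemize}
\vskip 10pt

Several ideas are borrowed.
From \cite{At2} we keep the embedding $u_\rho(a,b)|\cdot|^s \hookrightarrow v \times u_0$ and, in (3),
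the reduction of the separated case to a tempered one, the use of characters there, and the final count over an $A$-packet.
No result of \cite{At2} is assumed.
Proposition \ref{top} is modelled on the proof of the Langlands classification (\cite[Chapter XI]{BW})
and on Jantzen's lemmas \cite[Lemma 2.1.2]{J1}, \cite[Lemma 3.1.3]{J2}.
A similar device appears for Khovanov--Lauda--Rouquier algebras in \cite{TW}.
As in \cite{At2}, we rely on the theory of $A$-packets and on results of \cite{AM,LM,T3};
from \cite{LM} we use in addition the theorem on socles for ladder representations of $\GL_n(F)$.
The main quoted results are collected in Theorems \ref{GL}, \ref{aubert}, \ref{packets} and \ref{EMS}.
\vskip 10pt

Section \ref{s.langlands} contains the preliminaries.
Parts (1) and (2) of Theorem \ref{main} are proven in Section \ref{s.non-unitary}, and part (3) in Section \ref{s.unitary}.
Section \ref{s.data} gives the algorithm, the corollary and an example.
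\vskip 10pt

\noindent
\textbf{Notation.}
All representations are smooth and of finite length.
We write $[\Pi]$ for the class of $\Pi$ in the Grothendieck group, and $\leq$ for the usual order there.
We call $\Pi$ \emph{socle irreducible} (SI) if $\soc(\Pi)$ is irreducible and has multiplicity one in $[\Pi]$.
A non-zero subrepresentation of an SI representation is SI, with the same socle.

\section{Langlands classification}\label{s.langlands}
This section fixes the notation and recalls what we need about Jacquet modules.
Normalized parabolic induction is written $\times$ for general linear groups and $\rtimes$ for $G_n$.

\subsection{General linear groups}
Let $\Cusp$ be the set of irreducible supercuspidal representations of the groups $\GL_d(F)$, $d \geq 1$.
We write $\varrho$ for an arbitrary element and $\rho, \rho'$ for unitary ones.
For an irreducible representation $\tau$ of $\GL_m(F)$, or a product of irreducible representations,
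$\supp(\tau)$ is its supercuspidal support, as a multi-set, and $\deg(\tau) = m$.
The trivial representation of $\GL_0(F)$ is denoted by $\one$.
Suppose that $\tau_1 \boxtimes \tau_2$ is an irreducible constituent of the Jacquet module of $\tau$
along a standard parabolic subgroup with two (possibly empty) blocks.
Then we call $\tau_1$ a \emph{left factor} and $\tau_2$ a \emph{right factor} of $\tau$.

To a segment $[x,y]_\rho = \{\rho|\cdot|^x, \rho|\cdot|^{x-1}, \dots, \rho|\cdot|^y\}$ one attaches
$\Delta_\rho[x,y] = \soc(\rho|\cdot|^x \times \dots \times \rho|\cdot|^y)$.
The irreducible representations of general linear groups are the
\[
L(\mm) = \soc(\Delta_{\rho_1}[x_1,y_1] \times \dots \times \Delta_{\rho_r}[x_r,y_r]),
\qquad x_1+y_1 \leq \dots \leq x_r+y_r,
\]
where $\mm = \sum_i [x_i,y_i]_{\rho_i}$ is a multi-segment.
For $a,b \geq 1$, put $A = (a+b)/2-1$ and $B = (a-b)/2$.
The \emph{shifted Speh representation}
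\[
u_\rho(a,b)|\cdot|^s =
\begin{pmatrix}
B+s & \ldots & A+s \\
\vdots & \ddots & \vdots \\
-A+s & \ldots & -B+s
\end{pmatrix}_\rho
\]
is $L(\mm)$, where $\mm$ is the sum of the $b$ columns of this matrix.
Its \emph{first entry} is $\rho|\cdot|^{B+s}$, its \emph{last entry} is $\rho|\cdot|^{-B+s}$,
and the set of its entries is the segment $[A+s,-A+s]_\rho$.
Its contragredient is $u_{\rho^\vee}(a,b)|\cdot|^{-s}$.

\begin{thm}\label{GL}
Let $\tau$ be a shifted Speh representation.
\begin{enumerate}
\item
{\rm(\cite[Theorem 2.1]{KL})}
Every left factor $\neq \one$ of $\tau$ has the first entry in its support,
and every right factor $\neq \one$ has the last entry in its support.
If the matrix of $\tau$ is cut into an upper (or left) rectangle $v$ and the remaining rectangle $\tau'$, possibly empty,
then $\tau \hookrightarrow v \times \tau'$.
If $v$ is an upper rectangle with entries $\varrho_1, \dots, \varrho_k$, read row by row,
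then the part of the Jacquet module of $\tau$ beginning with $\varrho_1 \boxtimes \dots \boxtimes \varrho_k$
is exactly $\varrho_1 \boxtimes \dots \boxtimes \varrho_k \boxtimes \tau'$.

\item
{\rm(\cite[Theorem 1.1]{T3})}
Let $\tau'$ be a shifted Speh representation, for example an element of $\Cusp$.
Suppose that the sets of entries of $\tau$ and $\tau'$ are nested, or that their union is not a segment.
Then $\tau \times \tau' \cong \tau' \times \tau$.

\item
{\rm(\cite[Section 6]{LM})}
For every $\mm$, the representation $\tau \times L(\mm)$ is SI,
and a combinatorial algorithm gives the multi-segment of its socle.

\item
{\rm(\cite[Theorem 5.11]{LM})}
A combinatorial rule decides whether $\varrho \in \Cusp$ is a left factor of $L(\mm)$
and, if it is, gives $\mm'$ with $L(\mm) \hookrightarrow \varrho \times L(\mm')$.
\end{enumerate}
\end{thm}

\subsection{Classical groups}
Each $\pi \in \Irr(G_n)$ can be written uniquely as $L(\mm; \pi_\temp) = \soc(L(\mm) \rtimes \pi_\temp)$,
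where $\pi_\temp$ is irreducible tempered and $x+y<0$ for all segments $[x,y]_{\rho'}$ of $\mm$.
The pair $(\mm;\pi_\temp)$ is the \emph{Langlands data} of $\pi$.

For a representation $\Pi$ of $G_n$, let $\mu^*(\Pi)$ be the sum of its semisimplified Jacquet modules
along the standard parabolic subgroups with Levi subgroups $\GL_k(F) \times G_{n-k}$, $0 \leq k \leq n$.
Its irreducible constituents $\kappa \boxtimes \pi_0$ are its \emph{terms}, and $\kappa$ is then a \emph{left factor} of $\Pi$.
We have $[\tau \rtimes \Pi] = [\tau^\vee \rtimes \Pi]$, and Tadi\'c's formula \cite{T1} reads
\begin{equation}\label{tadic}
\mu^*(\tau \rtimes \Pi) = \sum \left[(\tau_1 \times \tau_3^\vee \times \kappa) \boxtimes (\tau_2 \rtimes \pi_0)\right].
\end{equation}
Here $\tau_1 \boxtimes \tau_2 \boxtimes \tau_3$ runs over the constituents of the Jacquet modules of $\tau$
with three (possibly empty) blocks, and $\kappa \boxtimes \pi_0$ over the terms of $\mu^*(\Pi)$, both with multiplicities.

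Let $\pi$ be irreducible.
By Frobenius reciprocity, if $\pi \hookrightarrow \tau \rtimes \Pi$, then some constituent of $\tau$ is a left factor of $\pi$.
Conversely, if $\kappa$ is a left factor of $\pi$, then $\pi \hookrightarrow \kappa' \rtimes \pi_0$
for some term $\kappa' \boxtimes \pi_0$ with $\supp(\kappa') = \supp(\kappa)$.
Indeed, a Jacquet module splits according to supercuspidal supports, and each summand has an irreducible quotient.

The next theorem is used only in Section \ref{s.alg}.
\begin{thm}\label{aubert}
Aubert duality $\Pi \mapsto \hat\Pi$ has the following properties.
\begin{enumerate}
\item
{\rm(\cite{Au,SS}; see \cite[Appendix B]{AGIKMS})}
It is an exact covariant involutive functor.
For self-dual $\rho$, it sends $u_\rho(a,b)|\cdot|^s \rtimes \pi$ to $u_\rho(b,a)|\cdot|^{-s} \rtimes \hat\pi$.
\item
{\rm(\cite[Algorithm 4.1]{AM}; see also \cite{LaM})}
For $\pi \in \Irr(G_n)$, an algorithm gives the Langlands data of $\hat\pi$ from those of $\pi$.
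\end{enumerate}
\end{thm}

\section{Non-unitary inductions}\label{s.non-unitary}
From now on, $\rho$ is self-dual.
In this section, we determine the structure of $\soc(\Pi_s)$ for $s \neq 0$.

\subsection{Weights}
\begin{defi}
A \emph{weight} is a function $w \colon \Cusp \rightarrow \R \cup \{-\infty\}$ such that
\[
w(\varrho) + w(\varrho^\vee) \leq 0 \quad \text{for all } \varrho \in \Cusp.
\]
\begin{enumerate}
\item
For a representation $\tau$ of a general linear group, $w(\tau)$ is the sum of $w$ over $\supp(\tau)$.
We call $\tau$ \emph{positive} if $w(\tau_2) > 0$ for all its right factors $\tau_2 \neq \one$.
\item
For a representation $\Pi \neq 0$ of $G_n$, let $h_w(\Pi)$ be the maximum of $w(\kappa)$ over the left factors $\kappa$ of $\Pi$.
Let $\mu_w(\Pi)$ be the sum of the terms $\kappa \boxtimes \pi_0$ of $\mu^*(\Pi)$ attaining this maximum,
and $T_w(\Pi)$ the sum of those among them for which $\deg(\kappa)$ is smallest.
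\end{enumerate}
\end{defi}

By the geometric lemma, products of positive representations are positive, and so are their constituents.
Since $\one$ is a left factor, we have $h_w(\Pi) \geq 0$.
If $h_w(\Pi) = 0$, then $T_w(\Pi) = \one \boxtimes [\Pi]$.
Below, $\tau \times {}$ acts on the first factor of a term.

\begin{lem}\label{mult}
If $\tau$ is positive, then $\mu_w(\tau \rtimes \Pi) = \tau \times \mu_w(\Pi)$.
Consequently, $h_w(\tau \rtimes \Pi) = w(\tau) + h_w(\Pi)$ and $T_w(\tau \rtimes \Pi) = \tau \times T_w(\Pi)$.
\end{lem}
\begin{proof}
In \eqref{tadic}, positivity gives $w(\tau_3^\vee) \leq -w(\tau_3) \leq 0$.
It also gives $w(\tau_1) < w(\tau)$ unless $\tau_2 = \tau_3 = \one$.
So the weight is largest exactly when $\tau_2 = \tau_3 = \one$ and $w(\kappa) = h_w(\Pi)$.
\end{proof}

\begin{prop}\label{top}
Let $w$ be a weight.
\begin{enumerate}
\item
For $\pi \in \Irr(G_n)$, the sum $T_w(\pi)$ consists of a single term $\kappa \boxtimes \pi_0$.
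Moreover, $\kappa$ is positive, $h_w(\pi_0) = 0$ and $\pi \hookrightarrow \kappa \rtimes \pi_0$.
\item
Let $\Sigma$ be positive and SI, and let $\pi_0$ be irreducible with $h_w(\pi_0) = 0$.
Then $\Sigma \rtimes \pi_0$ is SI, and $T_w(\soc(\Sigma \rtimes \pi_0)) = \soc(\Sigma) \boxtimes \pi_0$.
\end{enumerate}
In particular, $\pi = \soc(\kappa \rtimes \pi_0)$ is determined by $T_w(\pi)$.
\end{prop}
\begin{proof}
(1) Weight and degree depend only on the support.
So we can choose a term $\kappa \boxtimes \pi_0$ of $T_w(\pi)$ with $\pi \hookrightarrow \kappa \rtimes \pi_0$.
Suppose that $\kappa_1 \boxtimes \kappa_2$ occurs in a Jacquet module of $\kappa$, with $\kappa_2 \neq \one$.
Then $\kappa_1$ is a left factor of $\pi$ of smaller degree, so $w(\kappa_1) < w(\kappa)$.
Hence $\kappa$ is positive.
If $\kappa'$ is a left factor of $\pi_0$, then $\pi$ has a left factor with support $\supp(\kappa) + \supp(\kappa')$,
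so $w(\kappa') \leq 0$.
Hence $h_w(\pi_0) = 0$.
Now Lemma \ref{mult} gives $T_w(\kappa \rtimes \pi_0) = \kappa \boxtimes \pi_0$, and therefore $T_w(\pi) = \kappa \boxtimes \pi_0$.

(2) By Lemma \ref{mult}, we have $T_w(\Sigma \rtimes \pi_0) = [\Sigma] \boxtimes \pi_0$.
So $\soc(\Sigma) \boxtimes \pi_0$ occurs exactly once in $\mu^*(\Sigma \rtimes \pi_0)$.
On the other hand, it occurs in $\mu^*(\pi')$ for every irreducible subrepresentation $\pi'$,
because the Jacquet module of $\pi'$ has a non-zero map to $\Sigma \boxtimes \pi_0$.
Both assertions follow.
\end{proof}

\begin{cor}\label{SI}
Let $\tau$ be a positive shifted Speh representation, and let $\pi \in \Irr(G_n)$ with $T_w(\pi) = \kappa \boxtimes \pi_0$.
Then $\tau \rtimes \pi$ is SI, and
\[
T_w(\soc(\tau \rtimes \pi)) = \soc(\tau \times \kappa) \boxtimes \pi_0.
\]
\end{cor}
\begin{proof}
We have $\tau \rtimes \pi \hookrightarrow (\tau \times \kappa) \rtimes \pi_0$.
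The representation $\tau \times \kappa$ is positive, and it is SI by Theorem \ref{GL} (3).
Apply Proposition \ref{top} (2).
\end{proof}

\subsection{The case of large or generic $s$}\label{s.large}
Let $\tau$ be a shifted Speh representation with last entry $\beta$.
Define
\[
w_\tau(\varrho) =
\begin{cases}
1 & \text{if } \varrho = \beta, \\
0 & \text{if $\varrho \neq \beta$ is an entry of $\tau$}, \\
-\infty & \text{otherwise}.
\end{cases}
\]
This is a weight if $\beta^\vee$ is not an entry of $\tau$, and we then write $h_\tau$ for $h_{w_\tau}$.
Thus $h_\tau(\pi)$ is the largest multiplicity of $\beta$ in the support of a left factor of $\pi$
which is supported on the entries of $\tau$.

\begin{prop}\label{large}
Suppose that $s > (a-1)/2$, or $s < -(b-1)/2$, or $2s \notin \Z$.
Then $u_\rho(a,b)|\cdot|^s \rtimes \pi$ is SI for every $\pi \in \Irr(G_n)$.
\end{prop}
\begin{proof}
Put $\tau = u_\rho(a,b)|\cdot|^s$.
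The hypothesis says precisely that $\beta^\vee = \rho|\cdot|^{B-s}$ does not lie in $[A+s,-A+s]_\rho$.
So $w_\tau$ is a weight, and $\tau$ is positive by Theorem \ref{GL} (1).
Apply Corollary \ref{SI}.
\end{proof}

\subsection{The middle case}
Now let $2s \in \Z$ with $-(b-1)/2 \leq s \leq (a-1)/2$ and $s \neq 0$.
Put $\tau = u_\rho(a,b)|\cdot|^s$, and define $v$ and $u_0$ by \eqref{vu}.
Then $v$ consists of the first $2s$ rows of $\tau$ if $s>0$, and of the first $-2s$ columns if $s<0$,
and $u_0$ is the rest.
Hence $\tau \hookrightarrow v \times u_0$.
We note that
\begin{itemize}
\item
$v$ satisfies the hypothesis of Proposition \ref{large};
\item
the entries of $v$ form the segment $[A+s,B-s+1]_\rho$ if $s>0$, and $[B-s-1,-A+s]_\rho$ if $s<0$;
\item
the first entry of $u_0$ and the contragredient of its last entry both equal $\rho|\cdot|^{B-s}$,
which is not an entry of $v$.
\end{itemize}
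The assumption in the next proposition holds for $\pi$ of Arthur type, by Theorem \ref{packets}.

\begin{prop}\label{middle}
Let $\pi \in \Irr(G_n)$, and assume that $u_0 \rtimes \pi$ is a direct sum
of pairwise non-isomorphic irreducible representations $\sigma$.
Then
\[
\soc(\tau \rtimes \pi) \cong \bigoplus_{h_v(\sigma) = h_v(\pi)} \soc(v \rtimes \sigma),
\]
and each summand is irreducible and has multiplicity one in $[\tau \rtimes \pi]$.
\end{prop}
\begin{proof}
Put $w = w_v$, and regard $\tau \rtimes \pi$ as a subrepresentation of
\[
\Pi = v \times u_0 \rtimes \pi = \bigoplus_\sigma v \rtimes \sigma.
\]
By Corollary \ref{SI}, each $v \rtimes \sigma$ is SI, and $h_w(\soc(v \rtimes \sigma)) = w(v) + h_w(\sigma)$.
Since $w(\rho|\cdot|^{B-s}) = -\infty$, the terms of finite weight in formula \eqref{tadic} for $u_0 \rtimes \pi$
have $\tau_1 = \tau_3 = \one$.
Together with Lemma \ref{mult}, this gives
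\begin{equation}\label{muw}
\mu_w(u_0 \rtimes \pi) = \sum \left[\kappa' \boxtimes (u_0 \rtimes \pi_0')\right],
\qquad
\mu_w(\Pi) = \sum \left[(v \times \kappa') \boxtimes (u_0 \rtimes \pi_0')\right],
\end{equation}
where $\kappa' \boxtimes \pi_0'$ runs over the terms of $\mu_w(\pi)$.
In particular, $h_w(\Pi) = w(v) + h_w(\pi)$.
The formula for the socle therefore amounts to the following claim:
an irreducible subrepresentation $\pi'$ of $\Pi$ lies in $\tau \rtimes \pi$ if and only if $h_w(\pi') = h_w(\Pi)$.

Taking $\tau_1 = v$ and $\tau_2 = u_0$ in \eqref{tadic}, we see that $\mu_w(\Pi) \leq \mu^*(\tau \rtimes \pi)$.
So $\Pi/(\tau \rtimes \pi)$ has no left factor of weight $h_w(\Pi)$.
This proves the ``if'' part.

Conversely, let $\pi' \subset \tau \rtimes \pi$.
Write $T_w(\pi) = \kappa \boxtimes \pi_0$ and $\kappa \hookrightarrow \varrho_1 \times \dots \times \varrho_k$.
As $w(\kappa)$ is finite, each $\varrho_i$ is an entry of $v$, so it commutes with $\tau$ by Theorem \ref{GL} (2).
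Hence
\[
\pi' \hookrightarrow \varrho_1 \times \dots \times \varrho_k \times \tau \rtimes \pi_0
\hookrightarrow (\varrho_1 \times \dots \times \varrho_k \times v) \rtimes (u_0 \rtimes \pi_0).
\]
Thus $\pi'$ has a left factor with support $\supp(\kappa) + \supp(v)$, whose weight is $h_w(\Pi)$.
This proves the claim.

By \eqref{muw}, this left factor also has the smallest possible degree, so $T_w(\pi') \leq T_w(\Pi)$.
Suppose that $\pi' \leq [v \rtimes \sigma]$, and write $T_w(\sigma) = \kappa_\sigma \boxtimes \sigma_0$.
Then
\[
T_w(\pi') \leq T_w(v \rtimes \sigma) = [v \times \kappa_\sigma] \boxtimes \sigma_0 \leq T_w(\Pi).
\]
So $\sigma_0$ is determined by $\pi'$.
Also, $\kappa_\sigma$ has the same weight and degree as $\kappa$, hence equals $\kappa$ by the first formula of \eqref{muw}.
By Proposition \ref{top}, $\pi'$ occurs in $[v \rtimes \sigma]$ for only one $\sigma$.
It is the socle of that $v \rtimes \sigma$, and so it occurs there once.
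\end{proof}

\section{Unitary inductions}\label{s.unitary}
We turn to $s=0$, after recalling the parametrization of $A$-packets.

\subsection{$A$-packets}
An $A$-parameter for $G_n$ is written as a self-dual representation
$\psi = \bigoplus_i \rho_i \boxtimes S_{a_i} \boxtimes S_{b_i}$
of $W_F \times \mathrm{SL}_2(\mathbb{C}) \times \mathrm{SL}_2(\mathbb{C})$,
where each $\rho_i \in \Cusp$ is unitary and $S_a$ is irreducible of dimension $a$.
A summand is \emph{of good parity} if it is self-dual of the same type as $\psi$,
and $\psi$ is of good parity if all its summands are.
Arthur \cite{Ar} attaches to $\psi$ a packet $\Pi_\psi$ of irreducible unitary representations,
which is multiplicity-free by M{\oe}glin \cite{M}.
Its members are said to be \emph{of Arthur type}.
Each of them has a \emph{character}, which assigns a sign to every summand of good parity.
If $\psi = \phi$ is of good parity with all $b_i = 1$, then the members are tempered and are determined by their characters $\ep$.
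They are denoted by $\pi(\phi,\ep)$.

\begin{thm}\label{packets}
Let $\psi$ be of good parity.
\begin{enumerate}
\item
{\rm(M{\oe}glin; see \cite[Proposition 8.11]{X2})}
Let $\psi_1 = \bigoplus_j \rho_j \boxtimes S_{a_j} \boxtimes S_{b_j}$ have no summand of good parity,
and let $\tau_{\psi_1}$ be the (irreducible) product of the $u_{\rho_j}(a_j,b_j)$.
Then $\pi \mapsto \tau_{\psi_1} \rtimes \pi$ is a bijection from $\Pi_\psi$ onto $\Pi_{\psi_1 \oplus \psi \oplus \psi_1^\vee}$.
\item
{\rm(\cite[Proposition 2.4.3]{Ar} and its proof)}
If $\psi' = \psi \oplus (\rho \boxtimes S_a \boxtimes S_b)^{\oplus 2}$ is of good parity, then
\[
\bigoplus_{\pi \in \Pi_\psi} u_\rho(a,b) \rtimes \pi \cong \bigoplus_{\pi' \in \Pi_{\psi'}} \pi'.
\]
If $\pi' \subset u_\rho(a,b) \rtimes \pi$, then the characters of $\pi'$ and $\pi$ agree on the summands of $\psi$.
\end{enumerate}
\end{thm}

Any representation of Arthur type is of the form $\tau_{\psi_1} \rtimes \pi$ as in (1),
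and $u_\rho(a,b)$ commutes with $\tau_{\psi_1}$.
If $\rho \boxtimes S_a \boxtimes S_b$ is not of good parity, then $u_\rho(a,b) \rtimes (\tau_{\psi_1} \rtimes \pi)$ is irreducible by (1).
Otherwise, it is the direct sum of the distinct irreducible representations $\tau_{\psi_1} \rtimes \pi'$,
where $\pi'$ runs over the summands of $u_\rho(a,b) \rtimes \pi$.
So, for the rest of this section, all parameters and $\rho \boxtimes S_a \boxtimes S_b$ are of good parity.

\subsection{Extended multi-segments}
For $\varrho \in \Cusp$, the \emph{derivative} $D_\varrho(\Pi)$ is the sum of the $\pi_0$
over the terms $\varrho \boxtimes \pi_0$ of $\mu^*(\Pi)$.
For a shifted Speh representation $v$ with entries $\varrho_1, \dots, \varrho_k$, read row by row,
put $D_v = D_{\varrho_k} \circ \dots \circ D_{\varrho_1}$.
We need only the following Leibniz rules.

\begin{lem}\label{leibniz}
Let $\tau$ be a shifted Speh representation with first entry $\alpha$ and last entry $\beta$.
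\begin{enumerate}
\item
If $\varrho \neq \alpha, \beta^\vee$, then $D_\varrho(\tau \rtimes \Pi) = [\tau \rtimes D_\varrho(\Pi)]$.
\item
Cut $\tau$ into an upper rectangle $v$ and a lower one $\tau'$, possibly empty.
Suppose that $\beta^\vee$ is not an entry of $v$, and that $D_\varrho(\Pi) = 0$ for all entries $\varrho$ of $v$.
Then $D_v(\tau \rtimes \Pi) = [\tau' \rtimes \Pi]$.
\end{enumerate}
\end{lem}
\begin{proof}
Use \eqref{tadic} and Theorem \ref{GL} (1).
In (1) only the terms with $\tau_1 = \tau_3 = \one$ contribute, and in (2) only those with $\tau_3 = \kappa = \one$.
\end{proof}

An \emph{extended segment} is a triple $([A,B]_{\rho'}, l, \eta)$
with an integer $0 \leq l \leq (A-B+1)/2$ and a sign $\eta$; the sign is ignored when $l = (A-B+1)/2$.
An \emph{extended multi-segment} $\EE$ consists of a finite sequence
$([A_i,B_i]_{\rho'}, l_i, \eta_i)_{i \in I_{\rho'}}$ for each self-dual $\rho'$, subject to the following conditions:
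\begin{itemize}
\item
$A_i + B_i \geq 0$, and the $B_i$ increase weakly along each sequence;
\item
with $a_i = A_i+B_i+1$ and $b_i = A_i-B_i+1$, the sum $\psi_\EE$ of all $\rho' \boxtimes S_{a_i} \boxtimes S_{b_i}$
is an $A$-parameter of good parity;
\item
the product of all $(-1)^{[b_i/2]+l_i}\eta_i^{b_i}$ is $1$.
\end{itemize}

We recall the representation $\pi(\EE)$ of \cite{At1}.
Call $\EE$ \emph{separated} if all $B_i \geq 0$, and $A_i < B_j$ whenever $i<j$ in some $I_{\rho'}$.
In this case, $\pi(\EE)$ is the unique irreducible subrepresentation of $\lambda_\EE \rtimes \pi(\phi,\ep)$, where
\begin{equation}\label{sep}
\lambda_\EE = \bigtimes_{\rho'} \bigtimes_{i \in I_{\rho'}}
\begin{pmatrix}
B_i & \ldots & B_i+l_i-1 \\
\vdots & \ddots & \vdots \\
-A_i & \ldots & -(A_i-l_i+1)
\end{pmatrix}_{\rho'},
\quad
\phi = \bigoplus_{\rho'} \bigoplus_{i \in I_{\rho'}} \bigoplus_{x = B_i+l_i}^{A_i-l_i} \rho' \boxtimes S_{2x+1},
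\end{equation}
and $\ep(\rho' \boxtimes S_{2x+1}) = (-1)^{x-B_i-l_i}\eta_i$.
The factors of $\lambda_\EE$ commute by Theorem \ref{GL} (2).
In general, choose integers $t_i \geq 0$ such that replacing each $[A_i,B_i]_{\rho'}$ by $[A_i+t_i,B_i+t_i]_{\rho'}$
gives a separated $\EE^\gg$, and put
\[
v_i =
\begin{pmatrix}
B_i+t_i & \ldots & A_i+t_i \\
\vdots & \ddots & \vdots \\
B_i+1 & \ldots & A_i+1
\end{pmatrix}_{\rho'}.
\]
Then $\pi(\EE)$ is obtained from $\pi(\EE^\gg)$ by applying all the $D_{v_i}$, in increasing order of $i$ within each $I_{\rho'}$.
(Derivatives for different $\rho'$ commute.)

\begin{thm}[M{\oe}glin, Xu, Atobe]\label{EMS}
The following hold.
\begin{enumerate}
\item
{\rm(\cite[Theorem 1.2 and Section 3]{At1}, \cite{M})}
The representation $\pi(\EE)$ is independent of the $t_i$, and it is irreducible or zero.
If the ordered segments are fixed and the $(l_i,\eta_i)$ vary,
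then the non-zero $\pi(\EE)$ are pairwise distinct and form $\Pi_{\psi_\EE}$.
\item
{\rm(\cite[Proposition 8.3]{X2})}
If $D_{\rho|\cdot|^x}(\pi(\EE)) \neq 0$, then $x = B_i$ for some $i \in I_\rho$.
\item
{\rm(\cite[Proposition 8.5]{X2})}
If all $B_j \geq 0$, if $t_j = 0$ for $j \neq i$, and if $\pi(\EE) \neq 0$, then $\pi(\EE^\gg) \hookrightarrow v_i \rtimes \pi(\EE)$.
\item
{\rm(\cite{X3}, \cite[Theorems 1.3, 1.4, 3.5, Proposition 4.1]{At1})}
Suppose that two consecutive members of $\EE$ have the same segment $[A,B]_\rho$.
If $\pi(\EE) \neq 0$, then they are of the form
\begin{equation}\label{pair}
([A,B]_\rho, l, \eta), \quad ([A,B]_\rho, l, (-1)^{A-B}\eta).
\end{equation}
Conversely, suppose that they are of this form, that all $B_i \geq 0$, and that no other two segments of $\EE$ meet.
Then $\pi(\EE) \neq 0$, and its character takes the value $\eta_i$ on the $i$-th summand whenever $A_i = B_i$.
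\end{enumerate}
\end{thm}

\subsection{Decompositions of unitary inductions}
Fix $u = u_\rho(a,b)$, with $A$ and $B$ as in Section \ref{s.langlands}.
Let $\EE_{(l,\eta)}$ be obtained from $\EE$ by inserting the pair \eqref{pair} into $I_\rho$,
after the members with $B_i \leq B$ and before those with $B_i > B$.
Inserting or deleting such a pair does not affect the sign condition.

\begin{thm}\label{zero}
We have
\[
u_\rho(a,b) \rtimes \pi(\EE) \cong \bigoplus_{(l,\eta)} \pi(\EE_{(l,\eta)}),
\]
where $0 \leq l \leq b/2$ and $\eta = \pm1$, the two signs being identified when $l = b/2$.
\end{thm}

For integers $p,q \geq 0$, put
\[
\tau_{p,q} =
\begin{pmatrix}
B+p & \ldots & A+p \\
\vdots & \ddots & \vdots \\
-A-q & \ldots & -B-q
\end{pmatrix}_\rho.
\]
Then $\tau_{p,q}^\vee = \tau_{q,p}$ and $\tau_{p,p} = u_\rho(a+2p,b)$.
Suppose that $B+p \geq 0$ and $B+q > A+p$, and let $\FF$ be separated, with no segment meeting $[A+q,B+p]_\rho$.
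For $r \in \{p,q\}$, let $\FF^{p,r}_{(l,\eta)}$ be obtained from $\FF$ by inserting
\[
([A+p,B+p]_\rho, l, \eta), \quad ([A+r,B+r]_\rho, l, (-1)^{A-B}\eta).
\]

\begin{prop}\label{gap}
In this situation, $\pi(\FF^{p,q}_{(l,\eta)}) \hookrightarrow \tau_{q,p} \rtimes \pi(\FF)$.
\end{prop}
\begin{proof}
Cut $\tau_{q,p}$ into its first $q-p$ rows $v$ and $u' = \tau_{p,p}$.
The entries of $v$ form the segment $[A+q,B+p+1]_\rho$.
By Theorem \ref{EMS} (2), the derivatives at these entries kill $\pi(\FF)$ and $\pi(\FF^{p,p}_{(l,\eta)})$.
By Theorem \ref{EMS} (3) and (4), we have
\begin{equation}\label{up}
D_v\bigl(\pi(\FF^{p,q}_{(l,\eta)})\bigr) = \pi(\FF^{p,p}_{(l,\eta)}) \neq 0,
\qquad
\pi(\FF^{p,q}_{(l,\eta)}) \hookrightarrow v \rtimes \pi(\FF^{p,p}_{(l,\eta)}).
\end{equation}
These facts hold for every $\FF$ as above and every $(l,\eta)$.
Put $\pi' = \pi(\FF^{p,q}_{(l,\eta)})$.
As $D_v(\pi') \neq 0$, exactness of Jacquet functors gives:
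\begin{itemize}
\item[$(*)$]
if $\pi' \hookrightarrow \Pi$, and $\Pi' \subset \Pi$ satisfies $D_v(\Pi') = D_v(\Pi)$, then $\pi' \hookrightarrow \Pi'$.
\end{itemize}

By Theorems \ref{packets} (2) and \ref{EMS} (1), we have $\pi(\FF^{p,p}_{(l,\eta)}) \subset u' \rtimes \pi(\mathcal{G})$
for some $\mathcal{G}$ with the same segments as $\FF$.
So \eqref{up} gives
\begin{equation}\label{emb}
\pi' \hookrightarrow v \times u' \rtimes \pi(\mathcal{G}).
\end{equation}
By Lemma \ref{leibniz}, $D_v$ sends both the right hand side and its subrepresentation $\tau_{q,p} \rtimes \pi(\mathcal{G})$
to $[u' \rtimes \pi(\mathcal{G})]$.
Hence $\pi' \hookrightarrow \tau_{q,p} \rtimes \pi(\mathcal{G})$ by $(*)$.

It remains to show that $\mathcal{G} = \FF$.
Write $\pi(\mathcal{G}) \hookrightarrow \lambda \rtimes \pi(\phi,\ep)$ with $\lambda = \lambda_{\mathcal{G}}$ as in \eqref{sep}.
Then $\pi(\phi,\ep) = \pi(\TT)$, where $\TT$ consists of the $([x,x]_{\rho'}, 0, \ep(\rho' \boxtimes S_{2x+1}))$.
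Consider the entries of the factor of $\lambda$ with index $i \in I_\rho$.
If $B_i > A+q$, they include all entries of $v$ and $u'$.
If $A_i < B+p$, they are entries of $u'$ with exponents at most $B+p-1$.
So $\lambda$ commutes with $v$ and $u'$ by Theorem \ref{GL} (2), and \eqref{emb} gives
\[
\pi' \hookrightarrow \lambda \times v \rtimes \xi
\]
for some irreducible summand $\xi$ of $u' \rtimes \pi(\TT)$.
By Theorem \ref{packets} (2), the character of $\xi$ extends $\ep$.
Hence Theorem \ref{EMS} (1) and (4) show that $\xi = \pi(\TT^{p,p}_{(l',\eta')})$ for some $(l',\eta')$.
By \eqref{up} for $\TT$, we have
\[
\lambda \rtimes \pi(\TT^{p,q}_{(l',\eta')}) \subset \lambda \times v \rtimes \xi.
\]
For $i \in I_\rho$ with $l_i > 0$, neither $\rho|\cdot|^{B_i}$ nor $\rho|\cdot|^{A_i-l_i+1}$ is an entry of $v$.
So $D_v$ sends both sides to $[\lambda \rtimes \xi]$, by Lemma \ref{leibniz}.
By $(*)$, $\pi'$ embeds in the left hand side.
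By \eqref{sep}, the only irreducible subrepresentation of that side is $\pi(\mathcal{G}^{p,q}_{(l',\eta')})$.
Now Theorem \ref{EMS} (1) gives $\mathcal{G} = \FF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
We allow $\pi(\EE) = 0$.
Choose shifts which make $\EE_{(l,\eta)}$ separated.
Let $p$ and $q$ be the shifts of the two new members, and let $\EE^\gg$ be the result of shifting the old ones.
By definition,
\[
\pi(\EE_{(l,\eta)}) = D_> \circ D_{v'} \circ D_{v} \circ D_< \Bigl( \pi\bigl((\EE^\gg)^{p,q}_{(l,\eta)}\bigr) \Bigr).
\]
Here $v$ consists of the first $p$ rows of $\tau_{p,q}$, and $v'$ of the first $q$ rows of $\tau_{q,0}$.
The operator $D_>$ collects the $D_{v_i}$ with $i \in I_\rho$ and $B_i > B$,
and $D_<$ collects the $D_{v_i}$ for all other members of $\EE$.
A derivative $D_{\rho|\cdot|^x}$ has $x < B+p$ if it occurs in $D_<$, and $x > B$ if it occurs in $D_>$.

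Put $\pi^* = D_<(\pi(\EE^\gg))$.
This is $\pi(\EE^*)$, where in $\EE^*$ only the members with $i \in I_\rho$ and $B_i > B$ are shifted.
By Theorem \ref{EMS} (2), we have $D_{\rho|\cdot|^x}(\pi^*) = 0$ for $B < x \leq A+q$.
All exponents of $v$ and $v'$ lie in this range, and those of $v$ are smaller than $B+q$.
Hence Lemma \ref{leibniz} gives
\begin{align*}
D_<(\tau_{q,p} \rtimes \pi(\EE^\gg)) &= [\tau_{q,p} \rtimes \pi^*] = [\tau_{p,q} \rtimes \pi^*], \\
D_v(\tau_{p,q} \rtimes \pi^*) &= [\tau_{0,q} \rtimes \pi^*] = [\tau_{q,0} \rtimes \pi^*], \\
D_{v'}(\tau_{q,0} \rtimes \pi^*) &= [u \rtimes \pi^*], \\
D_>(u \rtimes \pi^*) &= [u \rtimes \pi(\EE)].
\end{align*}
By Proposition \ref{gap} with $\FF = \EE^\gg$, it follows that $\pi(\EE_{(l,\eta)}) \leq [u \rtimes \pi(\EE)]$.
The non-zero $\pi(\EE_{(l,\eta)})$ are distinct, so
\[
\sum_{(l,\eta)} \pi(\EE_{(l,\eta)}) \leq [u \rtimes \pi(\EE)].
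\]
Sum this over all $\EE$ with the given ordered segments.
By Theorem \ref{EMS} (1), (4) and Theorem \ref{packets} (2),
both sides become the sum of the members of the packet of $\psi_\EE \oplus (\rho \boxtimes S_a \boxtimes S_b)^{\oplus 2}$.
So every inequality is an equality.
Since $u \rtimes \pi(\EE)$ is unitary, it is semisimple, and the theorem follows.
\end{proof}

\section{Langlands data and irreducibility}\label{s.data}
In this section, we make the preceding results effective.

\subsection{Computations of Langlands data}
For a unitary $\rho' \in \Cusp$, put $w_L(\rho'|\cdot|^x) = -x\deg(\rho')$.
This is a weight.
For it, $\Delta_{\rho'}[x,y]$ is positive if $x+y<0$, and tempered representations satisfy $h_{w_L} = 0$ by Casselman's criterion.
Hence Proposition \ref{top} (2) gives
\begin{equation}\label{TL}
T_{w_L}(L(\mm;\pi_\temp)) = L(\mm) \boxtimes \pi_\temp.
\end{equation}

\begin{prop}\label{negative}
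Let $v = u_\rho(a,b)|\cdot|^s$ with $s < -(b-1)/2$, let $\beta$ be its last entry, and let $\pi = L(\mm;\pi_\temp)$.
\begin{enumerate}
\item
We have $\soc(v \rtimes \pi) = L(\mm';\pi_\temp)$, where $L(\mm') = \soc(v \times L(\mm))$.
\item
Using Theorem \ref{GL} (4) as long as possible, write $L(\mm) \hookrightarrow \varrho_1 \times \dots \times \varrho_k \times L(\nn)$,
where the $\varrho_i$ are entries of $v$ and no entry of $v$ is a left factor of $L(\nn)$.
Then $h_v(\pi) = \#\{i \mid \varrho_i = \beta\}$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Every column $[x,y]_\rho$ of $v$ has $x+y<0$, so $v$ is positive for $w_L$.
Apply Corollary \ref{SI} and \eqref{TL}.

(2) Frobenius reciprocity gives the inequality $\geq$.
For the other one, consider a left factor of $\pi$ supported on the entries of $v$.
It is a constituent of some $\tau_1 \times \tau_3^\vee \times \kappa$ in formula \eqref{tadic} for $L(\mm) \rtimes \pi_\temp$.
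By the geometric lemma, $\supp(\tau_1)$ is contained in the multi-set $\{\varrho_1, \dots, \varrho_k\}$.
So it suffices to show that $\beta \notin \supp(\xi)$ for $\xi = \tau_3^\vee$ and for $\xi = \kappa$.

In both cases all left factors of $\xi$ satisfy $w_L \leq 0$, because $L(\mm)$ is positive and $\pi_\temp$ is tempered.
The first Steinberg representation in the Langlands data of $\xi$ is a left factor.
Hence all segments $[x,y]_\rho$ of $\xi$ satisfy $x+y \geq 0$.
It follows that $y \geq -x \geq -A-s > -B+s$, so $\beta = \rho|\cdot|^{-B+s}$ lies in none of them.
\end{proof}

The following facts on irreducible inductions are well known (compare \cite{T2} and \cite[Section 2.5]{AM}).
We include the short proofs.

\begin{lem}\label{irrind}
Let $\pi = L(\mm;\pi_\temp)$ and $\tau = L(\nn)$.
\begin{enumerate}
\item
Write $\nn = \nn_- + \nn_0 + \nn_+$, sorting the segments $[x,y]_{\rho'}$ by the sign of $x+y$.
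If $\tau \rtimes \pi$ is irreducible, then it equals $L(\mm + \nn_- + \nn_+^\vee; L(\nn_0) \rtimes \pi_\temp)$.
\item
If $\pi$ is of Arthur type and $\tau = u_\rho(a,b)|\cdot|^s$ with $2s \notin \Z$, then $\tau \rtimes \pi$ is irreducible.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $\Sigma = L(\nn_-) \times L(\nn_+)^\vee \times L(\mm)$ and $\Pi = L(\nn_0) \rtimes \pi_\temp$.
Since $\tau \hookrightarrow L(\nn_-) \times L(\nn_0) \times L(\nn_+)$, we have $[\tau \rtimes \pi] \leq [\Sigma \rtimes \Pi]$,
and \eqref{tadic} gives $[\Sigma \boxtimes \Pi] \leq \mu^*(\tau \rtimes \pi)$.
By Lemma \ref{mult}, $T_{w_L}(\Sigma \rtimes \Pi) = [\Sigma \boxtimes \Pi]$.
Hence $T_{w_L}(\tau \rtimes \pi) = [\Sigma \boxtimes \Pi]$, and we conclude by \eqref{TL}.

(2) We use two consequences of the half-integrality of supercuspidal reducibility points (see \cite{X1}).
The exponents in the supercuspidal support of $\pi$ lie in $(1/2)\Z$.
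Also, $\rho|\cdot|^x \rtimes \sigma \cong \rho|\cdot|^{-x} \rtimes \sigma$ if $\sigma$ is supercuspidal and $2x \notin \Z$.

Put $\LL = \{\rho|\cdot|^x \mid x \in B+s+\Z\}$, so that $\LL \cap \LL^\vee = \emptyset$.
Embed a constituent $\pi'$ of $\tau \rtimes \pi$ in $\varrho_1 \times \dots \times \varrho_k \rtimes \sigma$ with $\sigma$ supercuspidal.
Exactly $ab$ of the $\varrho_i$ lie in $\LL \cup \LL^\vee$.
The last $\varrho_i$ lying in $\LL^\vee$ commutes with all later ones, so it can be moved next to $\sigma$ and replaced by $\varrho_i^\vee$.
After repeating this, we move the members of $\LL$ to the front.
Thus $\pi'$ has a left factor of degree $\deg(\tau)$ supported on $\LL$.
By \eqref{tadic}, $\tau \boxtimes \pi$ is the only such term of $\mu^*(\tau \rtimes \pi)$, and it occurs once.
So $\tau \rtimes \pi$ has length one.
\end{proof}

\subsection{The algorithm}\label{s.alg}
Let $\pi = \tau_{\psi_1} \rtimes \pi(\EE)$ be of Arthur type.
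For any extended multi-segment $\FF$, one can decide whether $\pi(\FF) \neq 0$ and compute its Langlands data (\cite{At1,AM}).
Hence Theorems \ref{packets} and \ref{zero} and Lemma \ref{irrind} (1) give the Langlands data of $\pi$,
and of the summands of $u_\rho(a',b') \rtimes \pi$ for all $a',b'$.
This settles the case $s=0$.
For $s \neq 0$, proceed as follows.
\begin{enumerate}
\item
If $2s \notin \Z$, apply Lemma \ref{irrind}.
In the other steps, $2s \in \Z$.
\item
If $s < -(b-1)/2$, apply Proposition \ref{negative} (1).
\item
If $-(b-1)/2 \leq s < 0$, then the representation $v$ of \eqref{vu} satisfies the hypothesis of Proposition \ref{negative}.
Part (2) of that proposition selects the summands $\sigma$ of $u_0 \rtimes \pi$ with $h_v(\sigma) = h_v(\pi)$,
and part (1) computes $\soc(v \rtimes \sigma)$.
By Proposition \ref{middle}, these are the summands of $\soc(\Pi_s)$.
\item
If $s > 0$, then by Theorem \ref{aubert}, $\soc(\Pi_s)$ is the Aubert dual of $\soc(u_\rho(b,a)|\cdot|^{-s} \rtimes \hat\pi)$.
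Compute the latter by step (2) or (3), and dualize.
When $s \leq (a-1)/2$, step (3) applies because $u_\rho(b,a-2s) \rtimes \hat\pi$ is the multiplicity-free sum of the $\hat\sigma$.
The representation $\soc(v \rtimes \sigma)$ embeds in $\Pi_s$ exactly when $\hat\sigma$ is selected there.
\end{enumerate}
Together with Propositions \ref{large} and \ref{middle} and Theorem \ref{zero}, this proves Theorem \ref{main}.

\subsection{Irreducibility and an example}
The irreducibility criterion is deduced in the same way as in \cite[Corollary 5.2]{At2}.

\begin{cor}\label{irred}
Let $\pi$ be of Arthur type and $s \in \R$.
Each irreducible subrepresentation of $\Pi_s$ has multiplicity one in $[\Pi_s]$.
Moreover, $\Pi_s$ is irreducible if and only if $\soc(\Pi_s)$ and $\soc(\Pi_{-s})$ are irreducible and isomorphic.
\end{cor}
\begin{proof}
The first assertion is contained in Propositions \ref{large}, \ref{middle} and Theorem \ref{packets}.
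By the contragredient and the MVW functor (see \cite[Section 2.4]{AM}),
$\soc(\Pi_{-s})$ is the maximal semisimple quotient of $\Pi_s$.
If this quotient and $\soc(\Pi_s)$ are the same irreducible representation, then multiplicity one forces $\Pi_s$ to have length one.
The converse follows from $[\Pi_s] = [\Pi_{-s}]$.
\end{proof}

\begin{ex}
Let $\rho$ be the trivial character of $\GL_1(F)$, and write $1$ for the trivial representation of $\Sp_0(F)$.
Take $\pi = L([-1,-1]_\rho; 1)$, the trivial representation of $\Sp_2(F)$, and $(a,b,s) = (1,2,-1/2)$.
Then $v = \rho|\cdot|^{-1}$ and $u_0 = \rho$, and $u_0 \rtimes \pi = \sigma_1 \oplus \sigma_2$ with
\[
\sigma_1 = L([-1,-1]_\rho; \rho \rtimes 1), \qquad \sigma_2 = L([0,-1]_\rho; 1).
\]
Proposition \ref{negative} (2) gives $h_v(\pi) = h_v(\sigma_1) = 1$ and $h_v(\sigma_2) = 0$.
So only $\sigma_1$ contributes, and
\[
\soc(\Pi_{-1/2}) = L([-1,-1]_\rho + [-1,-1]_\rho; \rho \rtimes 1).
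\]
\end{ex}

\end{document}
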